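\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{Thm}{\indent Theorem}[section]
\newtheorem{Prop}[Thm]{\indent Proposition}
\newtheorem{Lem}[Thm]{\indent Lemma}
\newtheorem{Cor}[Thm]{\indent Corollary}
\numberwithin{equation}{section}
\newcommand{\Proof}{{\sl Proof.}\quad}
\newcommand{\QED}{\hfill{\sl q.e.d.}\par\medskip}
\newcommand{\C}{{\bf C}}
\newcommand{\Q}{{\bf Q}}
\newcommand{\D}{{\bf D}}
\newcommand{\p}{{\bf p}}
\newcommand{\cE}{{\cal E}}
\newcommand{\cF}{{\cal F}}
\newcommand{\cH}{{\cal H}}
\newcommand{\cK}{{\cal K}}
\newcommand{\cO}{{\cal O}}
\newcommand{\m}{{\mathfrak m}}
\newcommand{\an}{{\rm an}}
\newcommand{\h}{{\rm h}}
\newcommand{\bO}{\bar\Omega}
\DeclareMathOperator{\IC}{IC}
\DeclareMathOperator{\ic}{ic}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\spe}{sp}
\DeclareMathOperator{\MHM}{MHM}
\DeclareMathOperator{\HS}{HS}
\DeclareMathOperator{\codim}{codim}
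\DeclareMathOperator{\Supp}{Supp}

\title{Algebraic intersection complexes\\ on arbitrary varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section*{Introduction}

The intersection complexes of Goresky and MacPherson \cite{GM} are
topological objects. On a nonsingular variety they reduce to the constant
sheaf, to which the de Rham complex gives an algebraic form. Ishida
\cite{I} found such a form on every toric variety and for every
perversity. In dimension $r$ it is a bicomplex with $r+1$ rows and $r+1$
columns. Its terms are direct sums of free modules on orbit closures, and
its coboundary maps are a linear map and a differential operator of order
one. He also proved a degeneration theorem and a Serre duality for its
rows.

In this paper we remove the toric hypothesis. Let $X$ be any complex
algebraic variety of dimension $r\geq1$. It need not be normal, complete
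or quasi-projective. For every perversity $\p$ we obtain a bicomplex
$(\ic_\p(X)^{\bullet,\bullet},d,\partial)$ such that the following hold
(Theorem~\ref{main}).

(1) $\ic_\p(X)^{i,j}=0$ unless $0\leq i\leq r-1$ and $0\leq j\leq r$.

(2) Every term is a torsion-free coherent $\cO_X$-module.

(3) $d$ is $\cO_X$-linear, and $\partial$ is a differential operator of
order at most one.

(4) On the analytic space of $X$, the single complex is quasi-isomorphic
to the intersection complex of perversity $\p$.

(5) The row $\Omega^j(\p;X):=\ic_\p(X)^{\bullet,j}$ is independent of
the choices in the derived category of coherent sheaves, and its
Grothendieck dual is $\Omega^{r-j}(-\p;X)[r]$.

(6) If $X$ is complete, the spectral sequence of the rows degenerates at
$E_1$ and gives Saito's Hodge filtration on intersection cohomology.

Up to a shift of $j$ by $r$, (1)--(4) are the properties in \cite{I},
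with one column fewer and with torsion-free modules in place of free
modules on subvarieties. The latter condition has to be weakened: we give
a curve whose intersection complex has no finite model of order one made
of locally free modules on reduced closed subsets
(Theorem~\ref{curve}). Unlike Ishida's, our construction uses resolution
of singularities and is not combinatorial.

Two earlier constructions apply to general varieties. The complex of Du
Bois \cite{DB} consists of $\cO_X$-modules and operators of order one. It
represents the constant sheaf, and only the cohomology of its graded
pieces is coherent. Saito's theory \cite{S1} represents an intersection
complex by coherent sheaves and operators of order one on a nonsingular
variety containing $X$. The length of this complex depends on the
embedding, and the ideal of $X$ does not in general annihilate its terms.
Its graded pieces descend to $X$, and are studied in the toric case in
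\cite{KV}. But, as noted in \cite[1.3]{S2}, that theory has no de Rham
functor with values in differential complexes on a singular $X$. We work
on $X$ throughout, and compare with Saito's theory only on
hypercohomology.

In \S1, we turn filtered complexes into coherent bicomplexes.

In \S2, we define differential forms with coefficients in a constructible
sheaf. The definition combines Deligne's canonical extensions \cite{D1}
with the description of forms by compatible families in \cite{HJ} and
\cite{HKK}. Hodge complexes for constructible sheaves with constant or
unitary pieces appear in \cite{A}.

In \S3, we prove descent for these forms. The theorems of Nori \cite{N}
and Tubach \cite{T} then let us apply them to all constructible complexes
and to all complexes of mixed Hodge modules.

In \S4, we prove the duality, using cyclic covers in the manner of
\cite{EV}. The bicomplex $\ic_\p(X)$ is constructed in \S5, and the curve
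is treated in \S6.

\section*{Notation}

Schemes are separated and of finite type over $\C$, unless they are
spectra of valuation rings. A variety is a reduced irreducible scheme, and
$X$ is a variety of dimension $r\geq1$. We write $X^\an$ for its analytic
space, $\omega_X^\bullet$ for its dualizing complex, and
$D_X:=R\cH om(-,\omega_X^\bullet)$. Verdier duality is denoted by $\D$.

Constructible sheaves are taken with respect to algebraic stratifications.
We keep the same letter for a constructible sheaf, its inverse images and
its complexification.

In a bicomplex $B^{i,j}$, the map $d$ raises $i$, the map $\partial$
raises $j$, and they commute. The single complex has the coboundary map
$(-1)^jd+\partial$. We call $B^{\bullet,j}$ a row and $B^{i,\bullet}$ a
column.

\section{The de Rham modules and bicomplexes}

Let $\bO^\bullet$ be the de Rham algebra of K\"ahler forms on $X$ modulo
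torsion. A {\em de Rham module} is a bounded differential graded
$\bO^\bullet$-module $E$ with quasi-coherent terms. By the Leibniz rule,
its coboundary map is a differential operator of order at most one and
extends to $E^\an:=\cO_{X^\an}\otimes E$.

The de Rham modules form an abelian category. From now on a {\em
bicomplex} is a finite complex in this category, so it has property (3).
Two bicomplexes are {\em equivalent} if they are isomorphic in the derived
category. Their rows are then quasi-isomorphic, and so are their analytic
single complexes, since $\cO_{X^\an}$ is flat over $\cO_X$.

A {\em filtered} de Rham module $(E,\nabla,F)$ has a finite decreasing
filtration by submodules with $\bO^kF^j\subset F^{j+k}$. The coboundary
map of $\gr^jE$ is then linear. The next lemma is a form of the usual
Koszul duality between filtered complexes and bicomplexes.

\begin{Lem}\label{koszul}
For such an $E$, there exist a bicomplex $B$ and an $\cO_X$-linear map of
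complexes from its single complex to $E$, which sends the $j$-th row into
$F^j$ and induces quasi-isomorphisms $B^{\bullet,j}[-j]\to\gr^jE$.
\end{Lem}

\Proof
Take $j_0$ with $F^{j_0}=E$, and an odd variable $\epsilon$ of degree
$-1$ which anticommutes with $\nabla$. Set
\[
B^{i,j}:=F^jE^{i+j}\oplus\epsilon F^{j+1}E^{i+j+1}\qquad(j\geq j_0),
\]
and $B^{i,j}:=0$ for $j<j_0$. Let a form $\xi$ act by
$\xi+\epsilon\,d\xi$; this rule is multiplicative. Define
\[
\partial:=\partial/\partial\epsilon:B^{i,j}\to B^{i,j+1},\qquad
(-1)^jd:=\nabla-\partial/\partial\epsilon:B^{i,j}\to B^{i+1,j}.
\]
These two operators have square zero and anticommute. As derivations they
send $\xi+\epsilon\,d\xi$ to $d\xi$ and to $0$, respectively. Hence $B$
is a bicomplex. The required map puts $\epsilon=0$ and adds the
components. On the $j$-th row it is the natural map from the cone of
$F^{j+1}\to F^j$ to $\gr^jE$.
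\QED

\begin{Lem}\label{box}
Let $B$ be a bicomplex such that the sheaves
$\cH^{i,j}:=\cH^i(B^{\bullet,j})$ are coherent and vanish outside
$[a,b]\times[0,r]$.

{\rm(i)} $B$ is equivalent to a bicomplex with coherent terms which vanish
outside this rectangle.

{\rm(ii)} If all $\cH^{a,j}$ are torsion-free, the terms in {\rm(i)} can
be taken torsion-free.

{\rm(iii)} If $a=0$ and $\codim\Supp\cH^{i,j}\geq i$ for all $i,j$, the
bicomplex in {\rm(i)} can be taken with its $i$-th column supported in
codimension $\geq i$ for all $i$.
\end{Lem}

\Proof
(i) Pass to the rows $j\geq0$ and divide by the rows $j>r$. We work from
now on with de Rham modules in degrees $[0,r]$. A coherent subsheaf $G$ of
a de Rham module generates the coherent submodule
$\bO^\bullet G+\bO^\bullet\partial G$. By descending induction on $i$,
choose a coherent submodule $P^i\subset d^{-1}(P^{i+1})$ of the $i$-th
column which maps onto $P^{i+1}\cap{\rm Im}\,d$ and whose cocycles map
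onto $\cH^{i,\bullet}$. Then $P\to B$ is an equivalence. Apply the
canonical truncations at $a$ and $b$.

(ii) We claim that a coherent de Rham module $E$ is a quotient of a
coherent one with torsion-free terms. Let $w:U\to X$ be an affine open
subset and $I$ the ideal of its complement. The module
$\bO^\bullet e\oplus\bO^\bullet\partial e$ freely generated by an element
$e$, divided by its part of degree $>r$, has torsion-free terms. A finite
sum $P_U$ of such modules on $U$ maps onto $E|_U$. Choose a coherent
submodule $P$ of $w_*P_U\times_{w_*w^*E}E$ with $P|_U=P_U$. Its torsion is
supported outside $U$. The sheaves $I^{n-j}P^j$ form a submodule, and they
are torsion-free for large $n$ by the Artin--Rees lemma. The sum of these
submodules over a finite affine covering proves the claim.

So the bicomplex of (i) has a left resolution $P^\bullet$ by such modules,
with $P^i=0$ for $i>b$. In $\tau^{\geq a}P^\bullet$, the only new column
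is $P^a/dP^{a-1}$. It is an extension of a submodule of $P^{a+1}$ by
$\cH^{a,\bullet}$, hence is torsion-free.

(iii) Let $J$ be an injective quasi-coherent sheaf. The terms of the
coinduced de Rham module
$\cH om_{\cO_X}(\bO^\bullet\oplus\bO^\bullet\partial,J)$ are extensions of
sheaves $\cH om(\bO^k,J)$, hence are flasque. Every de Rham module embeds
in a finite sum of shifts of these, with negative degrees discarded. Thus
$B$ has a right resolution $I^{\bullet}$ in columns $\geq0$ with flasque
terms. Let $\Gamma^c\subset I^\bullet$ consist of the sections supported
in codimension $\geq c$. A row of $\Gamma^c/\Gamma^{c+1}$ computes the sum
of the local cohomologies of that row of $B$ at the points of codimension
$c$ \cite[IV]{RD}. These vanish in degrees $>c$, because the stalk of
$\cH^{i,j}$ at such a point has dimension $\leq c-i$. By d\'ecalage
\cite[1.3.3--4]{D2}, the subcomplex with columns
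\[
\{s\in\Gamma^iI^i\;;\;ds\in\Gamma^{i+1}I^{i+1}\}
\]
is therefore equivalent to $I^\bullet$. It is zero for $i>r$. Now take a
coherent subcomplex and truncate as in (i).
\QED

\section{The continuous forms with constructible coefficients}

Let $Z$ be nonsingular and $D$ a simple normal crossing divisor on it. A
local system on $Z\setminus D$ determines an algebraic flat bundle $V$ with
regular singularities \cite{D1}. Write locally $D=\{z_1\cdots z_n=0\}$.
Let $\alpha\in\C^n$, and let $v$ be a multivalued flat section in the
generalized eigenspace of the $\nu$-th monodromy for
$\exp(-2\pi\sqrt{-1}\alpha_\nu)$, for each $\nu$. Write the unipotent part
of this monodromy as $\exp(-2\pi\sqrt{-1}N_\nu)$ with $N_\nu$ nilpotent.
Then
\[
v^{[\alpha]}:=\prod_\nu z_\nu^{\alpha_\nu+N_\nu}v
\]
is single-valued. Order $\C$ lexicographically by real and imaginary
parts. The $v^{[\alpha]}$ with all $\alpha_\nu\geq0$, resp.\ all
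$\alpha_\nu>0$, generate Deligne's extensions $V^{\geq0}$, resp.\ $V^{>0}$.
They are algebraic vector bundles on $Z$.

Let $\cF$ be a constructible sheaf on $X$, and $Y$ a scheme over $X$. For a
scheme point $y\in Y$, the sheaf $\cF$ is generically a local system on the
closure of $y$. Let $V_y$ be the generic fibre of its flat bundle. Consider
families
\[
\omega=(\omega_y)_{y\in Y},\qquad
\omega_y\in\Omega^k_{\C(y)/\C}\otimes V_y .
\]
For a variety $W$ over $Y$, let $\omega_W$ be the pull-back of $\omega_y$,
where $y$ is the image of the generic point. We call $\omega$ {\em
continuous} if, for every nonsingular variety $W$ over $Y$ and every prime
divisor $T\subset W$, near a general point $x\in T$ we have
\begin{equation}\label{cont}
\omega_W=\eta+\theta\ \hbox{ off $T$},\qquad \eta|_T=\omega_T,
\end{equation}
where $\eta$ is a holomorphic form with values in the stalk $\cF_x$, and
$\theta$ is an analytic section of $\Omega^k_W(\log T)\otimes V^{>0}$.

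The continuous forms make up a presheaf $\Omega^k(\cF)$ on schemes over $X$,
which is a Zariski sheaf and is functorial in $\cF$. Condition (\ref{cont})
is preserved by the connection $\nabla$ and by exterior products. So we get
complexes $\Omega^\bullet(\cF)$ with products
$\Omega^\bullet(\cF)\otimes\Omega^\bullet(\cF')\to
\Omega^\bullet(\cF\otimes\cF')$. They are modules over $\bO^\bullet$,
since a torsion form on $X$ vanishes on every nonsingular variety over $X$
\cite[\S4]{HJ}. We write $\Omega_Y^\bullet(\cF)$ for the restriction to the
open subsets of $Y$.

The {\em strata} of $(Z,D)$ are the connected components of the sets of
points lying on exactly a given set of components of $D$. If $Z$ is a scheme
over $X$ and $\cF$ is locally constant on all strata, we call $(Z,D)$, or
just $Z$, {\em adapted} to $\cF$. For a stratum $S$, with flat bundle $V_S$
and boundary $\partial S:=\bar S\setminus S$, we set
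\[
\Lambda_S:=\Omega^\bullet_{\bar S}(\log\partial S)\otimes V_S^{\geq0},
\qquad
\Lambda_S^+:=\Omega^\bullet_{\bar S}(\log\partial S)\otimes V_S^{>0}.
\]

\begin{Prop}\label{local}
Let $(Z,D)$ be adapted to $\cF$. Then $\Omega_Z^k(\cF)$ is coherent, it is
zero for $k>\dim Z$, and $\Omega_Z^\bullet(\cF)^\an$ is a resolution of
$\cF$. If $\cF$ is zero outside one stratum $S$, then
$\Omega_Z^\bullet(\cF)=\Lambda_S^+$.
\end{Prop}

\Proof
Let $T$ be a stratum of codimension one in $\bar S$. Let $\Lambda_{S,T}$ be
the quotient of $\Lambda_S$ by the terms with positive exponent along $T$.
It is locally free on $\bar T$. The specialization map $\spe$ of $\cF$, from
stalks on $T$ to nearby stalks on $S$, gives a linear map
\[
\Lambda_T\to\Lambda_{S,T},\qquad
\xi\otimes v^{[\alpha]}\mapsto\xi\otimes(\spe v)^{[\alpha,0]}.
\]
It is independent of the coordinates on $T$, hence on $\bar T$. It is
algebraic by GAGA, applied to a normal crossing compactification of $(Z,D)$
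and the extension of $\cF$ by zero. Let $\cE\subset\bigoplus_S\Lambda_S$ be
the coherent sheaf of those $(\omega_S)$ for which $\omega_S$ and $\omega_T$
have the same image in $\Lambda_{S,T}$, for all such pairs.

Take coordinates centred at $x\in Z$ with $D=\{z_1\cdots z_n=0\}$. For
$J\subset\{1,\dots,n\}$, let $S_J$ be the stratum on which $z_\nu\neq0$
exactly for $\nu\in J$. A germ of $\Lambda_{S_J}^\an$ has a unique convergent
expansion according to the exponents $(\alpha_\nu)_{\nu\in J}$. The equations
of $\cE$ say that, for $\nu\in J$, the part of $\omega_{S_J}$ with
$\alpha_\nu=0$ is $\spe(\omega_{S_{J\setminus\{\nu\}}})$, where forms are
pulled back by the coordinate projection. Their general solution is
\begin{equation}\label{expand}
\omega_{S_J}=\sum_{I\subset J}\spe(\theta_I),\qquad
\theta_I\in(\Lambda_{S_I}^+)^\an_x .
\end{equation}
Thus $\cE^\an_x\simeq\bigoplus_I(\Lambda^+_{S_I})^\an_x$ as complexes. The
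summand for $I=\emptyset$ resolves $\cF_x$ by the Poincar\'e lemma. If
$\nu\in I$, the Lie derivative along $z_\nu\partial/\partial z_\nu$ acts on
the terms of exponent $\alpha$ by $\alpha_\nu+N_\nu$, with $\alpha_\nu>0$.
It is invertible on convergent series and homotopic to zero, so that summand
is acyclic. Hence $\cE^\an$ resolves $\cF$. The other assertions are clear
for $\cE$, and it remains to identify $\cE$ with $\Omega_Z^\bullet(\cF)$.

Let $\omega$ be continuous. Apply (\ref{cont}) to all prime divisors of
$\bar S$. We find that $\omega_S$ is a regular section of $\Lambda_S$ in
codimension one, hence everywhere, and that the equations of $\cE$ hold.
Suppose that $\omega_S=0$, and let $y$ be a non-generic point of $S$. Blow up
the closure of $y$ over its nonsingular part. Then (\ref{cont}) for the
exceptional divisor gives $\omega_y=0$. So
$\Omega_Z^\bullet(\cF)\to\cE$ is injective.

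Conversely, a section of $\cE$ defines a family, by restricting each
$\omega_S$ to the points of $S$. Given $T\subset W\to Z$, use
(\ref{expand}) at the image of a general point of $T$. Locally $T=\{t=0\}$
maps into $S_\emptyset$, and $W\setminus T$ into some $S_J$. For $\nu\in J$,
the function $z_\nu$ becomes a unit times $t^{m_\nu}$ with $m_\nu>0$. The
pull-back of $\theta_\emptyset$ is a form $\eta$ as in (\ref{cont}). All
other terms become logarithmic forms of exponent $\sum m_\nu\alpha_\nu>0$.
So the family is continuous.
\QED

The derived category $D^b\MHM(X)$ of mixed Hodge modules has a t-structure
lying over the ordinary t-structure on constructible complexes. We call the
objects of its heart $\HS(X)$ {\em Hodge sheaves}. We use three known facts.

(H1) The functor $D^b\HS(X)\to D^b\MHM(X)$ is an equivalence, under which
inverse images, tensor products and underlying constructible complexes are
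computed term by term \cite{T}. The quasi-projective case implies the general
one: the extensions by zero from affine open subsets generate both sides, and
extension by zero is left adjoint to restriction on both.

(H2) A Hodge sheaf which is locally constant on a nonsingular variety is an
admissible variation of mixed Hodge structure, compatibly with inverse
images. Its local monodromy along a normal crossing boundary is
quasi-unipotent. If it is unipotent, the Hodge bundles extend to subbundles
of $V^{\geq0}$, whose fibres on the boundary are the Hodge filtrations of the
limit mixed Hodge structures. For a Hodge sheaf on a nonsingular curve with
unipotent local monodromy, the specialization map from a stalk to the limit
is a morphism of mixed Hodge structures. See \cite{K} and
\cite[2.23--24, 3.27]{S1}.

(H3) If $Z$ is nonsingular and projective and $V$ is an admissible variation
on $Z\setminus D$, then the filtered complex
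$\Omega_Z^\bullet(\log D)\otimes V^{>0}$ computes
$H_c^\bullet(Z\setminus D,V)$ with its Hodge filtration, and its spectral
sequence degenerates at $E_1$ \cite[2.14, 3.11]{S1}.

For a Hodge sheaf, let $F^j\Omega^k(\cF)$ consist of the continuous forms
with $\omega_y\in\Omega^k\otimes F^{j-k}V_y$ for all $y$. By Griffiths
transversality this is a filtration by subcomplexes. For a mere constructible
sheaf we use the same definition, with $F^0V_y=V_y$ and $F^1V_y=0$.

Let $(Z,D)$ be adapted to a Hodge sheaf $\cF$. Locally on $Z$, sufficiently
divisible roots of the equations of the components of $D$ define a Kummer
cover $q:\tilde Z\to Z$, with group $\Gamma$, on which all local monodromies
are unipotent. By (\ref{expand}),
\begin{equation}\label{kummer}
F^j\Omega_Z^k(\cF)=(q_*F^j\Omega^k_{\tilde Z}(\cF))^\Gamma .
\end{equation}

\begin{Prop}\label{exact}
The sheaf $F^j\Omega_Z^k(\cF)$ is coherent, and it is an exact functor of the
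Hodge sheaves $\cF$ on $Z$ to which $(Z,D)$ is adapted.
\end{Prop}

\Proof
We have $F^j\Omega_Z^\bullet(\cF)=\cE\cap\bigoplus F^j\Lambda_S$, which is
coherent. For the exactness we may assume, by (\ref{kummer}), that the local
monodromies are unipotent and that $Z$ is affine. Then
$\Lambda_{S,T}=\Lambda_S|_{\bar T}$ and
$\Lambda_S^+=\Lambda_S(-\partial S)$. By (H2) and the strictness of morphisms
of mixed Hodge structures, $F^j\Lambda_S^+$ is exact in $\cF$. By (H2) on
curves transversal to $T$, the map $\Lambda_T\to\Lambda_{S,T}$ preserves $F$.

Order the strata by increasing dimension, and filter $F^j\cE$ by the
vanishing of the first components $\omega_S$. The graded piece at $S$ injects
into $F^j\Lambda_S^+$, and it suffices to show that it is all of it. Take a
section $\omega_S$ of $F^j\Lambda_S^+$, and put zero on the earlier strata.
Let $S'$ be a later stratum, and suppose that compatible sections have been
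chosen on those before it. They give a section of $F^j\Lambda_{S'}|_{\bar T}$
on each component $\bar T$ of $\partial S'$. Two of these agree on the
intersection, because there both come from the strata of codimension two.
So they glue to a section of the vector bundle $F^j\Lambda_{S'}$ on
$\partial S'$. Any lift of it to the affine scheme $\bar S'$ serves as
$\omega_{S'}$.
\QED

\section{The descent to a singular variety}

For a presheaf $P$ on schemes over $Y$, let $P_\h$ be its sheafification in
the h-topology, and $R\rho_{Y*}P_\h$ its derived direct image to the Zariski
topology of $Y$. We recall the following from \cite{HJ}. For nonsingular $Y$
we have $R\rho_{Y*}\Omega^k_\h=\Omega^k_Y$. An abstract blow-up gives a
Mayer--Vietoris triangle in h-cohomology; hence cubical hyperresolutions
satisfy descent. For sheaves of $\Q$-vector spaces, the h-cohomology of a
quotient by a finite group is the invariant part of that of the cover.

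Moreover, direct image by a closed immersion is exact on h-sheaves, and
commutes with the sheafification of our presheaves. Indeed, this can be tested
on valuation rings with algebraically closed fraction field \cite{GK}. A
nonzero reduced quotient of such a ring is of the same kind, and our
presheaves depend only on reduced structures.

\begin{Prop}\label{descent}
Let $\cF$ be a Hodge sheaf and $P:=F^j\Omega^k(\cF)$.

{\rm(i)} $P_\h$ is an exact functor of $\cF$.

{\rm(ii)} If $Z$ is adapted to $\cF$, then
$R\rho_{Z*}P_\h=F^j\Omega_Z^k(\cF)$.

{\rm(iii)} Let $u:S\to X$ be a nonsingular locally closed subvariety, and
$\cF=u_!V$ for an admissible variation $V$. Let $\pi:Z\to\bar S$ be a
resolution which is an isomorphism over $S$, with $D=Z\setminus S$ a simple
normal crossing divisor. Then
\[
R\rho_{X*}P_\h=R\pi_*(\Omega_Z^k(\log D)\otimes F^{j-k}V^{>0}).
\]
\end{Prop}

\Proof
(i) Every scheme over $X$ has an h-covering by affine schemes adapted to
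finitely many given sheaves. Apply Proposition~\ref{exact}.

(ii) The question is local on $Z$. By (\ref{kummer}) we may assume that the
local monodromies are unipotent. Both sides turn short exact sequences into
triangles, so we may assume $\cF=u_!V$ for a stratum $u:S\to Z$. Choose
locally a frame of $V^{\geq0}$ on $\bar S$ which splits the Hodge filtration.
In the unipotent case $V^{\geq0}$ commutes with pull-back, and $V^{>0}$ is
$V^{\geq0}(-T)$ in (\ref{cont}). Hence the frame identifies $P$ with a sum of
copies of $\Omega^k(u_!\Q)$.

The sheaf $u_!\Q$ has a finite resolution by sums of sheaves $\Q_Y$, with $Y$
the closure of a stratum. Condition (\ref{cont}) is empty when $\cF$ is
generically zero on $W$. So $\Omega^k(\Q_Y)$ is the direct image of the
presheaf $\Omega^k(\Q)$ on schemes over $Y$. By Proposition~\ref{local}, the
latter agrees with $\Omega^k$ on nonsingular schemes. By the facts recalled
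above, both sides of (ii) for $\Q_Y$ are $\Omega^k_Y$.

(iii) Here $P$ is a direct image from $\bar S$, and vanishes on schemes over
$\bar S\setminus S$. The Mayer--Vietoris triangle of $\pi$ gives
$R\rho_{X*}P_\h=R\pi_*R\rho_{Z*}P_\h$. Use (ii) and
Proposition~\ref{local}.
\QED

Let $K$ be a finite complex of constructible sheaves or of Hodge sheaves on
$X$, and let $\Omega^\bullet(K)$ be the single complex of its continuous
forms. By \cite[I.2.15]{GNPP}, there is a cubical hyperresolution
$\varepsilon_\beta:X_\beta\to X$, indexed by the nonempty subsets $\beta$ of
a finite set, with
\begin{equation}\label{dim}
\dim X_\beta\leq r+1-|\beta| .
\end{equation}
In its construction, each component of an $X_\beta$ is a resolution of a
variety, required only to map to finitely many earlier choices. Any higher
resolution will do. So we can take all $X_\beta$ adapted to all terms of $K$.

Choose a finite affine covering of each $X_\beta$, and replace it by the
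common refinement of the inverse images of the coverings of all $X_\gamma$
with $\gamma\subset\beta$, indexed by the product of the index sets. The
alternating \v Cech complexes $\check C$ are then functorial in $\beta$. Put
\[
C(K):={\rm Tot}\bigl(\beta\mapsto
\varepsilon_{\beta*}\check C(\Omega^\bullet_{X_\beta}(K))\bigr).
\]
This is a filtered de Rham module on $X$, and the cohomology sheaves of
$\gr^jC(K)$ are coherent, since the $\varepsilon_\beta$ are proper.

For a coherent sheaf $G$ on $X_\beta$, the natural map from
$(\varepsilon_{\beta*}\check C(G))^\an$ to the direct image of the \v Cech
complex of $G^\an$ is a quasi-isomorphism, and the latter represents
$R\varepsilon^\an_{\beta*}G^\an$. This follows from relative GAGA and
Cartan's Theorem B. These maps commute with differential operators. Hence
Proposition~\ref{local} and topological descent give
\begin{equation}\label{analytic}
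C(K)^\an\simeq R\varepsilon^\an_*\Omega^\bullet_{X_\bullet}(K)^\an
\simeq R\varepsilon^\an_*\varepsilon^{-1}K\simeq K .
\end{equation}

\begin{Thm}\label{all}
A constructible complex on $X$ with cohomology sheaves in degrees $[a,b]$ is
quasi-isomorphic to the analytic single complex of a bicomplex of coherent
$\cO_X$-modules which vanishes outside $[a,b+r]\times[0,r]$.
\end{Thm}

\Proof
The constructible derived category is the bounded derived category of
constructible sheaves \cite{N}. So the complex is represented by a complex $K$
of such sheaves in degrees $[a,b]$. By (\ref{dim}), $\gr^jC(K)[j]$ has
cohomology only in degrees $[a,b+r]$, and only for $0\leq j\leq r$. Apply
Lemmas~\ref{koszul} and \ref{box}, and (\ref{analytic}).
\QED

From now on $K$ is a complex of Hodge sheaves. By
Proposition~\ref{descent}(ii), $F^jC(K)$ represents
$R\rho_{X*}F^j\Omega^\bullet(K)_\h$. By Proposition~\ref{descent}(i) and
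(H1), it is a triangulated functor of $K\in D^b\MHM(X)$. In particular
\[
G^j(K):=\gr^jC(K)\in D^b_{\rm coh}(X)
\]
is a triangulated functor, independent of the choices and compatible with
restriction to open subsets.

The maps
$R\Gamma(Y,\Omega_Y^\bullet(K))\to
R\Gamma(Y^\an,\Omega_Y^\bullet(K)^\an)\xleftarrow{\sim}R\Gamma(Y^\an,K)$
are functorial in the adapted scheme $Y$, and the last term satisfies
descent for h-hypercoverings \cite[5.3]{D2}. Since the adapted schemes cover
all schemes over $X$, they define a map
$H^n(X,C(K))\to H^n(X^\an,K)$ which is independent of $X_\bullet$, natural in
$K$ and $X$, and compatible with products. If $X$ is complete, it is an
isomorphism by GAGA and (\ref{analytic}).

\begin{Thm}\label{hodge}
Let $X$ be complete and $K\in D^b\MHM(X)$. Then
$H^n(X,F^jC(K))\to H^n(X^\an,K)$ is injective, and its image is the $j$-th
step of Saito's Hodge filtration. In particular
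$H^n(X,G^j(K))=\gr_F^jH^n(X^\an,K)$.
\end{Thm}

\Proof
Write $H^n(K)$ for the mixed Hodge structure $H^n(X^\an,K)$. We first show
that the image contains $F^jH^n(K)$. Let $f$ be the map from $X$ to a point.
Since ${\rm Ext}^2$ vanishes for graded-polarizable mixed Hodge structures,
$f_*K$ is the sum of its shifted cohomologies. By adjunction there is a
morphism $f^*H^n(K)[-n]\to K$ which induces the identity of $H^n(K)$. A vector
of $F^jH^n(K)$ is a closed global section of $F^j\Omega^0(f^*H^n(K))$. So the
inclusion follows from naturality.

It is therefore enough to prove
\begin{equation}\label{count}
\dim H^n(X,F^jC(K))=\dim F^jH^n(K).
\end{equation}
Suppose that the theorem holds for $K'$ and $K''$ in a triangle
$K'\to K\to K''$. The connecting maps for $F^jC$ are then the maps
$F^jH^n(K'')\to F^jH^{n+1}(K')$. Since $F^j$ is exact on mixed Hodge
structures, the two long exact sequences give (\ref{count}), and hence the
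theorem, for $K$.

Every $K$ is an iterated extension of shifts of sheaves $u_!V$, where
$u:S\to X$ is nonsingular and affine and $V$ is an admissible variation. For
these the theorem follows from (H3) and Proposition~\ref{descent}(iii), with
$Z$ projective.
\QED

\section{The Serre duality}

\begin{Thm}\label{dual}
For $K\in D^b\MHM(X)$ and every $j$, there is an isomorphism
$G^j(K)\simeq D_XG^{-j}(\D K)$.
\end{Thm}

\Proof
Extending $K$ to a compactification, we may assume that $X$ is complete. Let
$\cK_X:=\D\Q_X$ and $K':=\D K$. By (H1) we represent the pairing
$K\otimes K'\to\cK_X$ by a map of finite complexes of Hodge sheaves. Take
$X_\bullet$ adapted to all their terms. By Theorem~\ref{hodge},
$H^0(X,G^0(\cK_X))=H_0(X^\an,\C)=\C$. Under Grothendieck duality \cite{RD},
this linear form corresponds to a morphism
$\tau_X:G^0(\cK_X)\to\omega_X^\bullet$. The exterior product on $X_\bullet$,
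followed by $\tau_X$, gives
\[
\varphi:G^j(K)\longrightarrow D_XG^{-j}(K').
\]
By Theorem~\ref{hodge}, $H^n(X,\varphi)$ is induced by the Verdier duality
pairing between $\gr_F^jH^n(K)$ and $\gr_F^{-j}H^{-n}(K')$. Hence
$R\Gamma(X,\varphi)$ is an isomorphism. This holds for any two complexes in
perfect duality.

Assume first that $X$ is projective, with $\cO(1)$ very ample, and fix
$x\in X$. Put $N:=r+2$. Let $s$ be a general section of $\cO(N)$, with zero
divisor $H$ and complement $w:U\to X$. Then $x\in U$, and $H$ is transversal
to a Whitney stratification for $K$. Its inverse images are transversal to the
strata of all $X_\beta$. Let $L$ be the complement of $\Q$ in the direct image
of $\Q$ under the \'etale cover of $U$ defined by $s^{1/N}$. It is a self-dual
Hodge sheaf of type $(0,0)$, without invariants around $H$. By transversality,
$K\otimes w_!L=w_*(w^*K\otimes L)$. Hence $K\otimes w_!L$ and $K'\otimes w_!L$
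are in perfect duality. The $X_\beta$ are adapted to both, after adding $H$ to
their divisors.

Over $\C$ we have $L=\bigoplus_{n=1}^{N-1}L_n$, where Deligne's extension of
$L_n$ is $\cO(-n)$ and has residue $n/N$ along $H$. Since $0<n/N<1$, the
description by $\cE$ in Proposition~\ref{local} gives
\[
\Omega^\bullet_{X_\beta}(K\otimes w_!L_n)=
\Omega'_\beta(K)\otimes\cO(-n).
\]
Here $\Omega'_\beta(K)$ is the filtered module defined like $\cE$, but with
logarithmic poles allowed along $H$. It does not depend on $n$. Locally the
coboundary maps for different $n$ differ by multiples of $ds/s$, so they agree
on the graded pieces. The product of the $n$-th summand for $K$ and the
$(N-n)$-th summand for $K'$ is the exterior product followed by
$s:\cO(-N)\to\cO$, which is also independent of $n$.

By the projection formula, the morphism $\varphi$ for the twisted pair is thus
$\bigoplus_n\varphi'\otimes\cO(-n)$, for one morphism $\varphi'$ whose
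restriction to $U$ is the original $\varphi$. The cone $Q$ of $\varphi'$
satisfies $R\Gamma(X,Q(-n))=0$ for $1\leq n\leq r+1$. Take a finite linear
projection $X\to{\bf P}^r$. Since $r+1$ consecutive line bundles generate the
derived category of ${\bf P}^r$, the direct image of $Q$ is zero. So $Q=0$,
and $\varphi$ is an isomorphism near $x$.

For general complete $X$ and an affine open subset $U$, Chow's lemma gives a
projective variety $X'$ and a map $\pi:X'\to X$ which is an isomorphism over
$U$. Put $M:=\pi_*\cK_{X'}$. The two morphisms
\[
G^0(M)\to G^0(\cK_X)\to\omega_X^\bullet,\qquad
G^0(M)\to R\pi_*G^0(\cK_{X'})\to R\pi_*\omega_{X'}^\bullet\to\omega_X^\bullet
\]
both induce the degree on $H^0(X,G^0(M))=H_0(X'^\an,\C)$. By Grothendieck
duality they are equal. Hence $\tau_X$ and $\tau_{X'}$ agree on $U$, and so do
the morphisms $\varphi$ for $K$ and $\pi^*K$. The projective case completes
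the proof.
\QED

\section{The intersection complexes}

Fix an algebraic Whitney stratification of $X$ with connected strata. As in
\cite{I}, a {\em perversity} $\p$ is any integer-valued function on the set of
non-open strata. The intersection complex $\IC_\p(X)$ is $\Q$ in degree zero on
the open stratum. On every other stratum $u:S\to X$, of codimension $c$, it
satisfies
\[
\cH^m(u^*\IC_\p(X))=0\quad(m\geq c+\p(S)),\qquad
\cH^m(u^!\IC_\p(X))=0\quad(m\leq c+\p(S)).
\]
A perversity $\bar p$ of \cite{GM} corresponds to $\p(S)=\bar p(2c)-c+1$.

This complex is constructed in $D^b\MHM(X)$ by adding one stratum at a time.
If $K$ is given on an open union of strata, and $w$ and $u$ are the open and
closed immersions obtained on adding $S$, the extension is the fibre of
\begin{equation}\label{step}
w_*K\longrightarrow u_*\tau^{\geq c+\p(S)}u^*w_*K .
\end{equation}
The conditions above determine it \cite[1.4.14]{BBD}. Therefore
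\begin{equation}\label{verdier}
\D\IC_\p(X)\simeq\IC_{-\p}(X)(r)[2r].
\end{equation}

We say that $(i,a)$ is a {\em type} of $K\in D^b\MHM(X)$ along a subvariety
$S$ if $\gr_F^a\cH^{i+a}(K)_x\neq0$ for general $x\in S$. We call $K$ {\em
small} if, for all $c$, its types along every subvariety of codimension $c$
satisfy
\[
0\leq i\leq\max(c-1,0),\qquad 0\leq a\leq c .
\]
Smallness is preserved by extensions. A small $K$ is an iterated extension of
small objects $u_!V[-m]$, with $u:S\to X$ nonsingular and
$V=\cH^m(K)|_S$ an admissible variation.

\begin{Lem}\label{small}
$\IC_\p(X)$ is small for every perversity $\p$.
\end{Lem}

\Proof
The stalks of the fibre of (\ref{step}) are truncations of those of $w_*K$. So
it suffices to show that $w_*$ preserves smallness for an open immersion
$w:U\to X$. We may assume $K=u_!V[-m]$, with $S\subset U$ of codimension $c$.
Take a resolution $\pi:Z\to\bar S\subset X$ as in
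Proposition~\ref{descent}(iii), such that $D':=\pi^{-1}(X\setminus U)$ is a
union of components of $D$. Then $w_*K=\pi_*K_Z$, where $K_Z$ is obtained from
$V[-m]$ by extension by zero to $Z\setminus D'$ and direct image to $Z$.

Let $T\subset D'$ be a stratum, of codimension $k\geq1$ in $Z$. By the local
product structure, $K_Z|_T$ is zero if $T$ lies on a component of $D$ outside
$D'$. Otherwise it is obtained from $V[-m]$ by applying $k$ times the complex
$[\psi\to\psi(-1)]$ of unipotent nearby cycles, placed in degrees $0$ and $1$
\cite[2.24]{S1}. The Hodge filtration of the nearby cycles of a variation jumps
only where that of the variation does. Hence the types of $K_Z$ along $T$ are
of the form $(i,a+l)$, with $(i,a)$ a type of $K$ along $S$ and
$0\leq l\leq k$.

Let $S'\subset X\setminus U$ be a subvariety of codimension $c'$ in $X$, and
$x\in S'$ a general point. The stalk of $\pi_*K_Z$ at $x$ is an iterated
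extension of the complexes $R\Gamma_c(T\cap\pi^{-1}(x),K_Z)$. If
$T\cap\pi^{-1}(x)$ is nonempty of dimension $e$, then
$e\leq\dim T-\dim S'$, that is,
\[
c+k+e\leq c'.
\]
Cut this set into nonsingular affine pieces and apply (H3). The $q$-th
cohomology of logarithmic $n$-forms adds $(q,n)$ to a type, and
$0\leq q,n\leq e$. So the types of $w_*K$ along $S'$ are of the form
$(i+q,a+l+n)$. Both entries are nonnegative, $i+q\leq c+e\leq c'-1$, and
$a+l+n\leq c+k+e\leq c'$.
\QED

\begin{Lem}\label{rows}
Let $K$ be small. Then $G^j(K)=0$ unless $0\leq j\leq r$. The sheaf
$\cH^i(G^j(K)[j])$ is zero for $i<0$, and is supported in codimension
$\geq i+1$ for $i>0$.
\end{Lem}

\Proof
We may assume $K=u_!V[-m]$, with $S$ of codimension $c$. By
Proposition~\ref{descent}(iii), $G^j(K)[j]$ is an iterated extension of the
complexes
\[
R\pi_*(\Omega_Z^{j-a}(\log D)\otimes\gr_F^aV^{>0})[-i_0],
\]
where $(i_0,a)$ runs over the types of $K$ along $S$. They vanish unless
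$0\leq j-a\leq r-c$, which implies $0\leq j\leq r$. Since $\pi$ is birational,
$R^q\pi_*$ is supported in codimension $\geq q+1$ in $\bar S$ for $q>0$. It
contributes to the degree $i=i_0+q\geq0$. If $c>0$, its support has codimension
$\geq c+q\geq i+1$ in $X$. If $c=0$, then $i=q$, and the assertion follows as
well.
\QED

\begin{Thm}\label{main}
Let $X$ be a complex algebraic variety of dimension $r\geq1$ and $\p$ a
perversity. There is a bicomplex $\ic_\p(X)$ with the properties
{\rm(1)--(6)} of the Introduction.

There is also an equivalent bicomplex for which {\rm(2)} is replaced by the
condition that the terms of the $i$-th column are coherent and supported in
codimension $\geq i$.
\end{Thm}

\Proof
Apply Lemma~\ref{koszul} to $C(\IC_\p(X))$. The resulting bicomplex has the rows
\[
\Omega^j(\p;X)\simeq G^j(\IC_\p(X))[j].
\]
It satisfies (3), and it satisfies (4) by (\ref{analytic}) and (6) by
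Theorem~\ref{hodge}. By Theorem~\ref{dual} and (\ref{verdier}),
\[
D_X\Omega^j(\p;X)\simeq G^{r-j}(\IC_{-\p}(X))[2r-j]
\simeq\Omega^{r-j}(-\p;X)[r],
\]
which is (5). These properties pass to equivalent bicomplexes.

By Lemmas~\ref{small} and \ref{rows}, the cohomology sheaves of the rows vanish
outside $[0,r-1]\times[0,r]$. Lemma~\ref{box}(iii) now gives the second
assertion. For (1) and (2) it suffices, by Lemma~\ref{box}(ii), to show that
$\cH^0(\Omega^j(\p;X))$ is torsion-free. This sheaf is $\cH^{-r}(D_XM)$ with
$M:=\Omega^{r-j}(-\p;X)$. For $i>0$ we have $\dim\Supp\cH^i(M)\leq r-i-1$ by
Lemma~\ref{rows}. Hence $D_X\tau^{\geq1}M$ has cohomology only in degrees
$\geq1-r$. It follows that $\cH^{-r}(D_XM)$ injects into
\[
\cH om(\cH^0(M),\cH^{-r}(\omega_X^\bullet)),
\]
which is torsion-free.
\QED

\begin{Cor}
If $X$ is complete, then
\[
H^n(X^\an,\IC_\p(X))\otimes\C\simeq\bigoplus_{i+j=n}H^i(X,\Omega^j(\p;X)),
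\]
and $H^i(X,\Omega^j(\p;X))$ is dual to $H^{r-i}(X,\Omega^{r-j}(-\p;X))$.
\end{Cor}

These rows need $r$ columns in general. Let $X$ be normal, $\pi:Z\to X$ a
resolution, and $\p(S)=1-\codim S$. Then $\IC_\p(X)=\Q_X$, and
Proposition~\ref{descent}(iii) gives $\Omega^r(\p;X)\simeq R\pi_*\Omega_Z^r$. By
(5), $\Omega^0(-\p;X)\simeq R\pi_*\cO_Z$. For a normal cone over an abelian
variety of dimension $r-1$, this has nonzero cohomology in degrees $0$ and
$r-1$.

\section{The obstruction to local freeness}

Let $X$ be the projective curve obtained by adding a nonsingular point at
infinity to the spectrum of the ring
\[
\C\oplus\C t^7\oplus\C t^8\oplus\C t^9\oplus\C(t^{10}+t^{11})\oplus
t^{14}\C[t].
\]
The space $X^\an$ is homeomorphic to a sphere, so its intersection complex in
the sense of \cite{GM} is the constant sheaf.

\begin{Thm}\label{curve}
The constant sheaf on $X^\an$ is not quasi-isomorphic to any finite complex
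whose terms are finite direct sums of locally free modules of finite rank on
reduced closed subspaces, and whose coboundary maps are differential operators
of order at most one.
\end{Thm}

\Proof
Let $(R,\m)$ be the analytic local ring at the singular point, $\hat R$ its
completion, $K$ its fraction field and $\hat K:=\C((t))$. The orders of the
nonzero elements of $\m$ are $7,8,9,10$ and all integers $\geq14$. We have
$t^{18}\C\{t\}\subset\m^2$.

We first show that a nonzero derivation $g\,t\,d/dt$ of $R$, with $g\in K$, has
$e:={\rm ord}\,g\geq7$. The numbers $7+e,\dots,10+e$ are orders of elements of
$R$, so $e=0$ or $e\geq7$. Suppose $e=0$, and write $g=\sum g_nt^n$. From
$gt^9\in R$ we get $g_1=g_2$ and $g_3=0$. From $gt^8\in R$ we get $g_2=g_3$.
Thus $g_1=0$. Now $g(10t^{10}+11t^{11})\in R$ gives $10g_0=11g_0$, a
contradiction.

Suppose that a complex as in the theorem exists, and let $C$ be its stalk at
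the singular point. Its terms are of the form $R^a\oplus(R/\m)^b$. Let $T$ be
the torsion subcomplex and $E:=C/T$. The coboundary map $\delta$ of the free
module $E$ is a matrix of derivations plus a linear map. Hence it extends to
$E\otimes M$ for any $R$-submodule $M\subset\hat K$ which is stable under the
derivations of $R$. The derivations and the elements of $\m$ raise orders. So,
for the filtration by order, every nonzero graded piece of such a complex, or
of a quotient of two of them, is the complex $\bar E:=E/\m E$.

The ring $K\langle d/dt\rangle$ is a left and right principal ideal domain. So,
after invertible changes by differential operators, $E\otimes K$ is a direct sum
of complexes $K$ and $K\xrightarrow{P}K$ with $P\neq0$. This decomposition holds
on a small punctured disc, where the cohomology is $\C$ in degree zero.
Therefore no summand $K$ occurs, one $P$ has order one, and the other $P$ have
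order zero. It follows that
\begin{equation}\label{one}
\dim H^i(E\otimes\hat K)\leq1\quad\hbox{for all $i$},
\end{equation}
and that $H^0(E\otimes K)\to H^0(E\otimes\hat K)$ is injective. The generator of
$H^0(C)$ is nonzero on the punctured disc. Hence it is nonzero in
$H^0(E\otimes K)$, in $H^0(E\otimes\hat K)$, and so in $H^0(E\otimes\hat R)$. By
completeness, $\bar E$ is not acyclic. Let $i$ be the least degree with
$H^i(\bar E)\neq0$.

Put $R':=\hat R+t^{11}\C[[t]]$. The space $W:=R'/\hat R$ has dimension three,
and is killed by $\m$ and by the derivations. Thus
$H^i(E\otimes W)=H^i(\bar E)\otimes_\C W$ has dimension at least three. The
complex $E\otimes(\hat K/R')$ is a union of iterated extensions of $\bar E$, so
its $(i-1)$-th cohomology is zero. Hence $H^i(E\otimes W)$ injects into
$H^i(E\otimes(\hat K/\hat R))$. By (\ref{one}), the connecting map
\[
H^i(E\otimes W)\longrightarrow H^{i+1}(E\otimes\hat R)
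\]
has rank at least two.

Its image is spanned by the classes of $\delta(sv)$, where
$s\in\{t^{11},t^{12},t^{13}\}$, $v\in E^i$ and $\delta v\in\m E$. These
elements lie in $t^{18}\C\{t\}E\subset\m^2E$. Write $C=E\oplus T$ as modules.
The component $E\to T$ of the coboundary map has order at most one and
$\m T=0$, so it kills $\m^2E$. Hence the $(\delta(sv),0)$ are cocycles of $C$.
We conclude that $\dim H^{i+1}(C)\geq2$, a contradiction.
\QED

This curve is not normal. We do not know whether a model with locally free
terms on subvarieties exists on every normal variety.

\end{document}
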